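# Hamilton circles in locally finite graphs from a local degree condition

Claude

*Autonomous unpublished manuscript*

> Diestel conjectured that a connected locally finite graph of order at least 3 has a Hamilton circle whenever $d(u)+d(v)\ge |N(u)\cup N(v)\cup N(w)|$ for all its induced paths $uwv$. This was known for finite graphs and for claw-free graphs. We prove the conjecture in full.

## Introduction

The degree conditions of Dirac and Ore refer to the order of a graph, and so say nothing about infinite graphs. Asratian and Khachatryan [2] found a local condition that is implied by both and still suffices. They proved that a finite connected graph of order at least 3 has a Hamilton cycle if

$$d(u)+d(v)\ \ge\ |N(u)\cup N(v)\cup N(w)|\qquad\text{for every induced path }uwv. \tag{$*$}$$

This condition makes sense in every locally finite graph $G$. The counterpart of a Hamilton cycle there is a *Hamilton circle*: a homeomorphic image of $S^1$ in the Freudenthal compactification $|G|$ that contains all the vertices, and hence all the ends. Diestel [7, Section 4] conjectured that $(*)$ forces such a circle.

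Heuer [11] proved the conjecture for claw-free graphs. For graphs with claws, Asratian, Granholm and Khachatryan [3] obtained a *Hamilton curve*, a closed curve that visits every vertex once but may visit ends repeatedly; see also [4]. Granholm [10] found such curves under a weaker hypothesis. Our aim is to prove the conjecture itself.

The proof in [2] enlarges a cycle by local changes. In an infinite graph these changes converge to a Hamilton curve, but they give no control over how often the curve runs to an end. For a circle we need cuts, arbitrarily far out, that are crossed only twice. Heuer obtains them from the special structure of separators in claw-free graphs, which is not available in general.

We use instead an idea from Diestel's work on forcing finite minors [8]. If the ends of $G$ can be covered by finitely many disjoint regions, each good for the purpose at hand, then only a finite graph remains, and a finite argument can deal with that. For us a region is good if it can complete *any* system of paths that end next to it to a single cycle. We then apply the method of [2] to the finite remainder, let the cycle enter every region once, and hand the vertices it has missed over to the regions. As shown in [8], good regions need not yield such a cover when there are uncountably many ends, and there the remedy is to assume them nested. Ours can be merged when they touch, which serves the same purpose.

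Section 1 contains the definitions and our two theorems. Section 2 proves a lemma about finite linear forests, which is what lets us work with $(*)$ exactly as it stands. The regions are constructed in Section 3, and the circle in Section 4.

Our graphs are simple, and paths and cycles are finite. For ends, the space $|G|$ and any undefined terms we refer to [6].

## 1. Absorbing sets, and statements of results

Here is our main result.

**Theorem 1.** *Every connected locally finite graph of order at least 3 that satisfies $(*)$ has a Hamilton circle.*

The hypothesis restricts neither the ends of a graph nor the size of its induced stars. For example, take any infinite connected locally finite graph and subdivide each edge once. Replace every subdividing vertex with a $K_2$ and every original vertex of degree $d$ with a $K_{2d}$, joining two of these cliques completely when they come from adjacent vertices. The resulting graph satisfies $(*)$.

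Since the finite case of Theorem 1 is [2], we fix from now on an infinite, connected, locally finite graph $G=(V,E)$ satisfying $(*)$. We shall use $(*)$ in the equivalent form

$$|N(u)\cap N(v)|\ \ge\ |N(w)\setminus (N(u)\cup N(v))|\qquad\text{for every induced path }uwv. \tag{1}$$

Note that $u$ and $v$ both belong to the set on the right.

For $Y\subseteq V$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbour in $Y$, let $N[Y]:=Y\cup N(Y)$, and let $\partial Y$ be the set of edges with exactly one endvertex in $Y$. The *components* of $Y$ are the vertex sets of the components of $G[Y]$.

A *linear forest* is a finite graph whose components are paths. Its *tips* are its vertices of degree at most 1. A *forest at $Y$* is a non-empty linear forest $F$ with $V(F)\subseteq V\setminus Y$ whose tips all lie in $N(Y)$. We do not require the edges of $F$ to be edges of $G$.

Call a non-empty set $Y\subseteq V$ *absorbing* if, for every forest $F$ at $Y$ and every finite set $S\subseteq Y$, there is a cycle that contains $F$ and $S$, whose vertices outside $F$ lie in $Y$, and whose edges outside $F$ lie in $G$.

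Theorem 1 will be derived from the following covering theorem.

**Theorem 2.** *For every finite non-empty set $X\subseteq V$ there is a set $Y\subseteq V\setminus X$ such that $V\setminus Y$ is finite and every component of $Y$ is absorbing and has a neighbour in $X$.*

In particular $Y$ has only finitely many components, and every end of $G$ lives in one of them.

## 2. Extending linear forests

Our basic operation moves the tips of a linear forest one step towards a given set. Condition (1) provides slightly more than one new vertex for each tip. An isolated vertex needs two new neighbours, however, so new vertices have to be shared, and sharing may create cycles. The next lemma shows that cycles can be avoided.

Its proof rotates many ends of a linear forest at once, and fixes some of them one at a time. This extension of Pósa's rotation method comes from the work of Christoph, Draganić, Girão, Hurley, Michel and Müyesser [5] on linear arboricity. For $(3,4)$-biregular graphs, a result of the same type was proved by Asratian and Casselgren [1].

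**Lemma 3.** *Let $F$ be a linear forest, $T$ a set of tips of $F$, and $W$ a finite set disjoint from $V(F)$. Let $H$ be a bipartite graph with classes $T$ and $W$ in which no vertex of $T$ is isolated. Assume that $d_H(v)\ge d_H(w)$ for every edge $vw$ of $H$ with $v\in T$, with strict inequality if $v$ is isolated in $F$. Then there is a set $J\subseteq E(H)$ such that $F+J$ is a linear forest in which every vertex of $T$ has degree 2.*

**Proof.** In this proof, neighbours and the degrees $d(\cdot)$ refer to $H$, and $d_J(w)$ is the number of edges of $J$ at $w$. We regard $F+J$ as a graph on $V(F)\cup W$. Choose $J_0\subseteq E(H)$ of maximum size such that $F+J_0$ is a linear forest, and suppose that some $v_0\in T$ has degree at most 1 in $F+J_0$.

Given $Z\subseteq W$, let $c(w):=1$ for $w\in Z$ and $c(w):=2$ for $w\in W\setminus Z$. Call a set $J\subseteq E(H)$ *$Z$-admissible* if $F+J$ is a linear forest and $d_J(w)\le c(w)$ for all $w\in W$. Call $w$ *$Z$-free* in $J$ if $d_J(w)<c(w)$. A *switch* turns one $Z$-admissible set into another by replacing an edge $vw'$ with an edge $vw$ at the same vertex $v\in T$. Switches are reversible, so they divide the $Z$-admissible sets into classes.

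We shall maintain a set $Z$ and one such class $\mathcal J$, beginning with $Z=\emptyset$ and the class of $J_0$. The class will only ever shrink, so its members all have the same degrees on $T$ as $J_0$.

Let $A$ be the set of vertices in $W$ that are $Z$-free in no member of $\mathcal J$. In a switch as above, $w$ is $Z$-free beforehand and $w'$ is $Z$-free afterwards. Hence all members of $\mathcal J$ have the same edges at $A$. Let $a(v)$ be the number of these edges at $v\in T$, and call $v$ *critical* if $a(v)>0$ or $v=v_0$. We claim the following.

> (2) If $v$ is critical and $J\in\mathcal J$, then at most one neighbour $w$ of $v$ is $Z$-free in $J$, and this satisfies $d_J(w)=1$. If $a(v)=2$, there is no such neighbour.

If $a(v)>0$, obtain $J'$ from $J$ by deleting an edge between $v$ and $A$; otherwise let $J':=J$. In either case $v$ is an end of a component $P$ of $F+J'$. Let $w$ be a neighbour of $v$ that is $Z$-free in $J$. Then $w\notin A$, so $d_{J'}(w)=d_J(w)\le1$. If $w\notin P$, then $J'+vw$ is $Z$-admissible. This is either a switch that changes an edge at $A$, or a contradiction to the maximality of $J_0$. So $w$ is the other end of $P$, and $d_J(w)=1$. If $a(v)=2$, the two choices of $J'$ give two paths $P$ that meet only in $v$, so $w$ cannot exist. This proves (2).

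Call a critical vertex $v$ *active* if it has a neighbour outside $A$ and, in case $v$ is isolated in $F$, at least half of its neighbours lie outside $A$. As long as there is an active vertex $v$, we *treat* it as follows. Choose $J\in\mathcal J$ in which some neighbour $w$ of $v$ is $Z$-free. By (2) we have $d_J(w)=1$, so $w\notin Z$. Replace $Z$ with $Z':=Z\cup\{w\}$, and $\mathcal J$ with the class $\mathcal J'$ of $J$ among the $Z'$-admissible sets.

Then $\mathcal J'\subseteq\mathcal J$, and the new set $A'$ contains $A$. In every member of $\mathcal J'$ the vertex $w$ has degree at most 1, and so is $Z$-free. By (2) its degree is exactly 1, and no other neighbour of $v$ is $Z$-free. Therefore all neighbours of $v$ lie in $A'$. We say that $v$ has *closed* those of them that were not in $A$.

No vertex is treated twice, and no vertex is closed twice. So the process stops. From now on $Z$, $A$ and $a$ refer to its final state, and $U$ is the set of treated vertices. We have $Z\subseteq A$ and $|Z|=|U|$, and every $w\in A$ has degree $c(w)$ in all members of $\mathcal J$. Hence

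$$\sum_{v\in T}a(v)+|U|=2|A|. \tag{3}$$

Let every $w\in A$ pay $2/(d(w)+1)$ to each of its neighbours, and the same amount once more to the vertex that closed it, if there is one. The total paid is at most $2|A|$. We show that every $v\in T\setminus U$ receives at least $a(v)$, that every $v\in U$ receives at least $a(v)+1$, and that the inequality is strict for $v_0$. This will contradict (3). Untreated vertices that are not critical have $a(v)=0$ and need nothing.

Assume first that $v$ is not isolated in $F$. Then $a(v)\le1$, with $a(v)=0$ if $v=v_0$, and each payment to $v$ is at least $2/(d(v)+1)$. If $v\in U$, it receives at least $d(v)+1$ payments, and thus at least 2. If $v\notin U$ is critical, then all its neighbours lie in $A$, because $v$ is not active. So it receives at least $2d(v)/(d(v)+1)\ge1$.

Assume now that $v$ is isolated in $F$. Then $a(v)\le2$, with $a(v)\le1$ if $v=v_0$, and each payment to $v$ is at least $2/d(v)$. If $v\in U$, it receives at least $\frac32d(v)$ payments, and thus at least 3. If $v\notin U$ and $a(v)=2$, then all its neighbours lie in $A$ by (2), and it receives at least 2. If $v\notin U$ is critical and $a(v)\le1$, then more than half of its neighbours lie in $A$, because $v$ is not active. So it receives more than 1. $\square$

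Condition (1) supplies exactly the degrees that Lemma 3 requires.

**Lemma 4.** *Let $A\subseteq V$, and let $F$ be a linear forest with $V(F)\subseteq V$. Let $T$ be a set of tips of $F$, each at distance exactly 2 from $A$ in $G$. Assume that $W:=N(T)\cap N(A)$ is disjoint from $V(F)$. Then $F$ can be extended to a linear forest in which every vertex of $T$ has degree 2, by adding edges of $G$ from $T$ to $T\cup W$ together with their endvertices.*

**Proof.** First add edges of $G[T]$ for as long as the result remains a linear forest. Let $F'$ be the forest obtained, and let $T'\subseteq T$ consist of the vertices that are still tips. Two vertices of $T'$ can now be adjacent in $G$ only if they are the ends of one component of $F'$.

Let $H$ consist of all the edges of $G$ between $T'$ and $W$. No vertex of $T'$ is isolated in $H$. Consider an edge $vw$ of $H$ with $v\in T'$, and choose a neighbour $u\in A$ of $w$. Then $uwv$ is an induced path, and $N(u)\cap N(v)\subseteq W$. The set $N(w)\setminus(N(u)\cup N(v))$ contains $u$. It also contains every neighbour of $w$ in $T'$, including $v$, except possibly the other end of the component of $v$ in $F'$. By (1), therefore, $d_H(v)\ge d_H(w)$, and $d_H(v)>d_H(w)$ if $v$ is isolated in $F'$. Now apply Lemma 3. $\square$

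## 3. Covering the ends by absorbing sets

We need one observation, which follows from Lemma 4.

> (4) Let $u\in Y\subseteq V$ and $Y':=Y\cup N(u)$. Then every forest $F$ at $Y'$ extends, by edges of $G$ and vertices of $Y'\setminus Y$, to a forest at $Y$ each of whose components meets $F$. Any further vertices of $Y'\setminus Y$ may be added to it as isolated vertices, and it remains a forest at $Y$.

Indeed, let $T$ be the set of tips of $F$ that are not in $N(Y)$. They have distance exactly 2 from $u$. The set $W=N(T)\cap N(u)$ lies in $Y'$, so it avoids $F$. It also avoids $Y$, by the choice of $T$. Apply Lemma 4 with $A=\{u\}$. As $Y'\setminus Y\subseteq N(Y)$, all tips of the resulting forest lie in $N(Y)$, and (4) follows.

The next lemma gives every end an absorbing set, and three ways of making larger ones. The last step in the proof of (i), joining equivalent rays in pairs, is familiar from Thomassen's work on orientations [12].

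**Lemma 5.**

(i) *For every ray $R$ in $G$, the set $N[V(R)]$ is absorbing.*

(ii) *If $Y$ is absorbing and $u\in Y$, then $Y\cup N(u)$ is absorbing.*

(iii) *If $Y_1$ and $Y_2$ are disjoint absorbing sets joined by an edge, then $Y_1\cup Y_2$ is absorbing.*

(iv) *The union of a non-empty chain of absorbing sets is absorbing.*

**Proof.** In each part, let $F$ be a forest at the set in question, and let $S$ be a finite subset of that set.

(i) Let $R=u_0u_1\dots$, and put $Y_n:=\bigcup_{i\ge n}N(u_i)$. Then $Y_0=N[V(R)]$, and for all $n$ we have $u_n\in Y_{n+1}$ and $Y_n=Y_{n+1}\cup N(u_n)$. Each $G[Y_n]$ is connected, and each $Y_0\setminus Y_n$ is finite. Since $G$ is locally finite, every vertex lies in $N[Y_n]$ for only finitely many $n$.

By (4) there are forests $F=F_0\subseteq F_1\subseteq\dots$, with $F_n$ at $Y_n$. When we construct $F_{n+1}$, we add as isolated vertices those vertices of $S\cap(Y_n\setminus Y_{n+1})$ that it would otherwise miss. The union of the $F_n$ contains $F$ and $S$, has no cycle, and has finitely many components. It is 2-regular, since no vertex remains a tip forever. So it consists of $m\ge1$ disjoint double rays, whose vertices outside $F$ lie in $Y_0$ and whose edges outside $F$ lie in $G$.

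We show by induction on $m$ that any such double rays yield the required cycle. Choose a non-empty finite segment of each, so that these segments together contain $F$ and $S$. Choose $n$ so large that $Y_n$ avoids them. Deleting the segments leaves $2m$ tails, all of which meet $Y_n$.

If $m\ge2$, take a shortest path in $G[Y_n]$ between two distinct double rays. Its inner vertices lie on none of the double rays. Adding this path and deleting the two tails beyond its ends, we obtain $m-1$ double rays of the same kind. If $m=1$, a shortest path in $G[Y_n]$ between the two tails completes a cycle containing $F$ and $S$.

(ii) By (4) we can extend $F$ to a forest at $Y$ that contains $S\setminus Y$. Apply the hypothesis on $Y$ to this forest and $S\cap Y$.

(iii) Choose $w\in Y_2$ with a neighbour in $Y_1$. Call a tip of $F$ *remote* if it does not lie in $N(Y_1)$; it then lies in $N(Y_2)$. Let $F_0$ be the union of those components of $F$ all of whose tips are remote. Every other component has at most one remote tip.

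Add $w$ to $F-F_0$. Join the remote tips of $F-F_0$ in pairs by auxiliary edges, and if one is left over, join it to $w$ by another auxiliary edge. The result is a forest at $Y_1$. As $Y_1$ is absorbing, this forest extends through $Y_1$ to a cycle that contains $S\cap Y_1$.

Delete $w$ and the auxiliary edges from this cycle, and add $F_0$. We obtain a linear forest that contains $F$ and $S\cap Y_1$ and avoids $Y_2$. Its edges outside $F$ lie in $G$. Each of its tips is either a remote tip of $F$ or a neighbour of $w$ in $G$, so it is a forest at $Y_2$. Extend it through $Y_2$ to a cycle that contains $S\cap Y_2$.

(iv) As $F$ and $S$ are finite, some member of the chain contains $S$ and a neighbour of every tip of $F$. $\square$

**Theorem 2.** *For every finite non-empty set $X\subseteq V$ there is a set $Y\subseteq V\setminus X$ such that $V\setminus Y$ is finite and every component of $Y$ is absorbing and has a neighbour in $X$.*

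**Proof.** The set $V\setminus N[X]$ has finitely many components. Its infinite components $K_1,\dots,K_q$ therefore contain all but finitely many vertices of $G$. Each $K_i$ contains a ray, and only finitely many of its vertices have a neighbour outside $K_i$. So there is a ray $R_i$ with $N[V(R_i)]\subseteq K_i$. The sets $N[V(R_i)]$ are the components of their union $Y^0$, and they are absorbing by Lemma 5(i).

Consider the sets $Y$ with $Y^0\subseteq Y\subseteq V\setminus X$ all of whose components are absorbing. Given a chain of such sets, every component of its union is the union of a chain of components of its members. By Lemma 5(iv) and Zorn's lemma, there is a maximal such set $Y$. We claim that

> (5) every vertex $u\in Y$ without a neighbour in $X$ satisfies $N(u)\subseteq Y$.

Let $Y_1$ be the component of $Y$ that contains $u$. The set $Y_1\cup N(u)$ is absorbing by Lemma 5(ii). It is disjoint from the other components of $Y$, and adjacent to only finitely many of them. Adding these one at a time, we see from Lemma 5(iii) that the component of $Y\cup N(u)$ containing $u$ is absorbing. The other components of $Y\cup N(u)$ are components of $Y$. Hence (5) follows from the maximality of $Y$.

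Each $K_i$ is connected, meets $Y$, and has no neighbour in $X$. By (5) it lies in $Y$, so $V\setminus Y$ is finite. Since $G$ is connected, every component of $Y$ contains a vertex with a neighbour outside $Y$. By (5), this vertex has a neighbour in $X$. $\square$

## 4. From cycles to a circle

Outside the absorbing sets we use the extension step of Asratian and Khachatryan [2], which is also the basis of [11]. We include its short proof. For a vertex $w$ on a cycle with a fixed orientation, we write $w^+$ for its successor.

**Lemma 6.** *Let $C\subseteq G$ be an oriented cycle, and let $v\notin C$ have a neighbour on $C$. Then a cycle of $G$ containing $v$ can be obtained from $C$ in one of the following ways:*

(a) *by replacing an edge $ww^+$ with a path $wvw^+$, or with a path $wvxw^+$ where $x\notin C$;*

(b) *by replacing two disjoint edges $ww^+$ and $zz^+$ with the path $wvz$ and the edge $w^+z^+$.*

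**Proof.** Suppose not. Let $W:=N(v)\cap V(C)$ and $W^+:=\{w^+\mid w\in W\}$. Since (a) fails, for every $w\in W$ the path $vww^+$ is induced and $N(v)\cap N(w^+)\subseteq W$. In particular, $W\cap W^+=\emptyset$. Since (b) fails, $W^+$ is independent. By (1),

$$|N(w^+)\cap W|\ \ge\ 1+|N(w)\cap W^+|\qquad\text{for all }w\in W.$$

Summing over $w$ gives $e\ge |W|+e$ for the number $e$ of edges between $W$ and $W^+$, a contradiction. $\square$

**Lemma 7.** *For every cycle $C\subseteq G$ there are a cycle $C'\subseteq G$ and disjoint sets $M_1,\dots,M_p\subseteq V$ with the following properties.*

(i) *The set $X:=V\setminus(M_1\cup\dots\cup M_p)$ is finite and contains $V(C)$.*

(ii) *Each cut $\partial M_i$ is finite and contains exactly two edges of $C'$.*

(iii) *The cycle $C'$ contains every vertex at distance at most 2 from $X$, or from an endvertex of an edge in some $\partial M_i$.*

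(iv) *Every edge that lies in exactly one of $C$ and $C'$ has both its endvertices at distance at most 2 from $V\setminus V(C)$.*

**Proof.** Apply Theorem 2 to $V(C)$, and let $Y_1,\dots,Y_p$ be the components of the resulting set $Y$. Recall that there are no edges between them. Call a cycle *tame* if it contains $V(C)$ and has at most two edges in each $\partial Y_i$. The cycle $C$ itself is tame.

Suppose we use Lemma 6 to add a vertex $v$ to a tame cycle. We show that

> (6) if $N[v]\cap Y_j=\emptyset$, then the number of edges of the cycle in $\partial Y_j$ does not change.

None of $v,w,x,z$ lies in $Y_j$. So the number could change only in case (b), with both $w^+$ and $z^+$ in $Y_j$. But then the tame cycle would enter $Y_j$ twice. This proves (6).

For $i=1,\dots,p$ in turn, use Lemma 6 to add to the current cycle a vertex $v\in Y_i$ that has a neighbour in $V(C)$. By (6), the cycle avoids $Y_i$ before this step, and the step does not affect the counts for $j\ne i$. Afterwards the cycle meets $Y_i$ just in $v$, or in the edge $vx$. So it stays tame.

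Next, as long as there is a vertex $v\notin N[Y]$ outside the cycle that has a neighbour on it, add $v$ by Lemma 6. This ends, since $V\setminus Y$ is finite. By (6), the resulting cycle $D$ has exactly two edges in each $\partial Y_i$. So it contains a path $P_i$, with distinct ends $a_i,b_i\in N(Y_i)$, whose inner vertices are precisely the vertices of $D$ in $Y_i$.

Let $L:=V\setminus(V(D)\cup Y)$. This set is finite, and by the choice of $D$,

> (7) no vertex of $L$ at distance at least 2 from $Y$ has a neighbour on $D$.

For $j\ge1$, let $L_i^j$ be the set of vertices $v\in L$ at distance $j$ from $Y$ for which $i$ is the least index with $\operatorname{dist}(v,Y_i)=j$. Put $L_i:=\bigcup_j L_i^j$ and $M_i:=Y_i\cup L_i$. The $M_i$ are disjoint, and (i) holds with $X=V(D)\setminus Y$. We claim that

> (8) if $j\ge2$ and $v\in L_i^j$, then every neighbour $w$ of $v$ at distance $j-1$ from $Y_i$ lies in $L_i^{j-1}$.

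Indeed, $w$ has distance exactly $j-1\ge 1$ from $Y$, and $w\notin D$ by (7). If $w$ had distance $j-1$ from some $Y_h$ with $h<i$, then $v$ would have distance $j$ from $Y_h$, contrary to $v\in L_i^j$.

Fix $i$. By downward induction on $j$, we find a linear forest in $G$ with vertex set $\bigcup_{k\ge j}L_i^k$ whose tips lie in $L_i^j$. For large $j$, take the empty forest. Given the forest for some $j\ge2$, apply Lemma 4 with $T$ the set of its tips and $A$ the set of vertices at distance at most $j-2$ from $Y_i$. This is possible since $W\subseteq L_i^{j-1}$ by (8). Then add the remaining vertices of $L_i^{j-1}$ as isolated vertices.

For $j=1$ we obtain a linear forest on $L_i$ with all its tips in $N(Y_i)$. Add the auxiliary edge $a_ib_i$ as a further component, to get a forest at $Y_i$. Let $S_i$ be the finite set of vertices of $Y_i$ at distance at most 3 from $V\setminus Y$. As $Y_i$ is absorbing, the forest extends through $Y_i$ to a cycle containing $S_i$. Deleting $a_ib_i$ leaves an $a_i$–$b_i$ path $Q_i$ in $G$ whose inner vertices lie in $M_i$ and include $L_i\cup S_i$.

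Let $C'$ be obtained from $D$ by replacing each $P_i$ with $Q_i$. This is a cycle with exactly two edges in each $\partial M_i$. Every edge of $\partial M_i$ has an endvertex in the finite set $V\setminus Y$, so (ii) holds. Moreover, $C'$ contains every vertex at distance at most 3 from $V\setminus Y$, which gives (iii).

Each application of Lemma 6 changed only edges whose endvertices are within distance 2 of a vertex $v\notin C$. Every edge of a $P_i$ or $Q_i$ has an endvertex outside $C$. So (iv) holds too. $\square$

To pass to the limit we need two standard facts about circles in $|G|$. The first is due to Diestel and Kühn [9]; for both, see [6, Chapter 8].

(T1) A set of edges meets every finite cut of $G$ in an even number of edges if and only if it is a disjoint union of edge sets of circles in $|G|$.

(T2) A circle in $|G|$ that contains vertices from both sides of a finite cut contains an edge of that cut.

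**Theorem 1.** *Every connected locally finite graph of order at least 3 that satisfies $(*)$ has a Hamilton circle.*

**Proof.** By [2] it suffices to consider our infinite graph $G$. As $G$ is not complete, it has an induced path $uwv$. By (1), the vertices $u$ and $v$ have a second common neighbour, so $G$ contains a cycle $C_0$. For each $n$, let $C_{n+1}$ be the cycle that Lemma 7 provides for $C_n$.

By (i) and (iii), the sets $V(C_n)$ increase and exhaust $V$. By (iv), each edge of $G$ lies either in all but finitely many $C_n$ or in only finitely many. Let $E^*$ be the set of edges of the first kind. Then every vertex is incident with exactly two edges of $E^*$. Also, $E^*$ meets every finite cut whose sides are non-empty in a positive even number of edges, since $C_n$ does so for all large $n$.

By (T1) there is a circle $\Gamma$ in $|G|$ whose edges all lie in $E^*$. Every vertex on $\Gamma$ is incident with two edges of $\Gamma$, so

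> (9) every edge of $E^*$ with an endvertex on $\Gamma$ lies in $\Gamma$.

Suppose that $\Gamma$ misses a vertex $v$. Choose $n$ so that $C_n$ contains both $v$ and some vertex of $\Gamma$. Let $X,M_1,\dots,M_p$ be the sets that Lemma 7 provided together with $C_{n+1}$. By (iii) and (iv), no edge of any $\partial M_i$ is added or removed at a later step. Hence each $\partial M_i$ contains exactly two edges of $E^*$. If $M_i$ contains a vertex of $\Gamma$, then $\Gamma$ meets both sides of this cut, and by (T1) and (T2) it contains both these edges.

Let $U$ consist of the vertices of $\Gamma$ together with all the sets $M_i$ that contain a vertex of $\Gamma$. Then $U$ is a union of some $M_i$ and a subset of $X$, so $\partial U$ is finite. Both sides of this cut are non-empty, since $v\notin U$. By (9) and the previous paragraph, every edge of $E^*$ in $\partial U$ lies in $\Gamma$. But all the vertices of $\Gamma$ are in $U$. So $E^*$ misses $\partial U$, a contradiction.

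Thus $\Gamma$ contains every vertex of $G$, and is a Hamilton circle. $\square$

Our proof has no room to spare in $(*)$. In Lemma 4, the single vertex $u$ accounts for the strict inequality that Lemma 3 needs. The Hamilton curves found in [10] suggest that the theorem itself may have a little more room.

**Problem.** *Does Theorem 1 remain true when the right-hand side of $(*)$ is lowered by 1, provided that any two vertices at distance 2 have at least two common neighbours?*
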